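\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\declaretheorem[numberlike=equation]{theorem}
\declaretheorem[numberlike=equation]{lemma}
\declaretheorem[numberlike=equation]{proposition}
\declaretheorem[numberlike=equation]{corollary}
\declaretheorem[numberlike=equation,style=definition]{definition}
\declaretheorem[numberlike=equation,style=definition]{remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\enc}{\mathsf{Mult}}
\newcommand{\form}[1]{\langle #1\rangle}
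\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wdeg}{wdeg}

\title{Fast list recovery of univariate multiplicity codes\\
with multiplicity independent of the list size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Univariate multiplicity codes are known to be list recoverable up to capacity, with output lists of constant size and in nearly linear time, as long as the multiplicity $s$ is at least proportional to the size $\ell$ of the input lists. When $\ell$ is much larger than $s$, the differential equations produced by the known decoders are nonlinear. At high rate, the known bounds on the list size and on the running time are then large polynomials in the block length $n$.

In this work, we show that if the noise consists of erasures and a small constant fraction of errors, then $s$ need not grow with $\ell$ at all. For every $s\ge2$ and \emph{every} $\ell$, the order-$s$ codes of any fixed rate below $1-1/s$ are list recoverable in time $\tilde O(n)$, with a list size independent of $n$. The threshold $1-1/s$ is exact: at every larger rate, some constant $\ell$ admits $\Omega(n)$ codewords with no errors. In particular, multiplicity $\Theta(1/\epsilon)$ is necessary and sufficient to come within $\epsilon$ of capacity for list recovery from erasures. The corresponding statement for Folded Reed--Solomon codes is false at every positive rate. For the proof, we build a lattice of nonlinear differential polynomials and show that all but a constant number of the vectors in a reduced basis are short. This allows us to eliminate the derivatives, and no differential equation has to be solved.
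\end{abstract}

\newpage

\section{Introduction}

A code $\mathcal C\subseteq\Sigma^n$ is called $(\rho,\ell,L)$ list recoverable if, whenever each coordinate is given a list of at most $\ell$ symbols, at most $L$ codewords fall outside the given lists in at most a $\rho$ fraction of the coordinates. The case $\ell=1$ is list decoding. For larger $\ell$ the notion is already difficult when $\rho=0$. This \emph{zero-error} case is closely tied to unbalanced expanders \cite{GUV09,KT22}. A slightly more general problem is list recovery \emph{from erasures}, in which some coordinates come with no list at all (see, e.g., \cite{HW18}). A code of rate $R$ over a large alphabet can have short output lists only if the fraction of errors and erasures is at most about $1-R$, and this limit is referred to as capacity. The Johnson bound falls far short of it: even with no errors and no erasures, it applies only to rates below $1/\ell$.

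The best understood codes that reach capacity are Folded Reed--Solomon (FRS) codes and univariate multiplicity codes \cite{GR08,GW13,Kop15}. A symbol of the multiplicity code of order $s$ records a polynomial and its first $s-1$ derivatives at a point, and the order $s=1$ gives Reed--Solomon codes. Guruswami and Wang \cite{GW13} showed that when $s\ge\Omega(\ell/\epsilon^2)$, all the codewords within radius $1-R-\epsilon$ satisfy one \emph{linear} differential equation. Much has been built on this. Kopparty, Ron-Zewi, Saraf and Wootters \cite{KRSW23} deduced that the list size is independent of the block length, and their bound was improved by Tamo \cite{Tam24} and by Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25}. Goyal, Harsha, Kumar and Shankar brought the running time down to nearly linear, first for list decoding \cite{GHKS24} and then for list recovery \cite{GHKS25}. In all of these results the multiplicity grows at least linearly with $\ell$, so that a symbol consists of $\Omega(\ell)$ field elements.

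Much less is known when $s$ is small compared with $\ell$. Kopparty's decoder \cite{Kop15} uses a nonlinear differential equation and needs a multiplicity only logarithmic in $\ell$, but its list size is a large polynomial in the field size. Kalev and Ta-Shma \cite{KT22} obtain very short lists, at rates that tend to zero as $\ell$ grows. The recent breakthrough of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26}, and its extension by Jeronimo \cite{Jer26} (see also \cite{HKS26}), shows that even Reed--Solomon codes over prime fields can be list decoded and list recovered up to capacity. Here too the list size and the running time are large polynomials. For $s=1$, some polynomial growth of the list is unavoidable \cite{GR06,AGG26}. To our knowledge, for no fixed $s$ was there a positive rate at which the list size was known to be independent of the block length for all $\ell$, even with no errors.

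It is therefore natural to ask whether short lists and fast algorithms really require $s$ to grow with $\ell$, or whether this is an artifact of insisting on linear equations. The authors of \cite{GHKS25} point to nonlinear equations as an obstacle that their methods do not overcome. In this work, we answer the question for zero-error list recovery and for list recovery from erasures. No growth is needed, and a single derivative already suffices at all rates below $1/2$.

\begin{restatable}[Main result]{theorem}{mainthm}\label{thm:main}
For all integers $s\ge2$, $\ell\ge1$ and every $\epsilon\in(0,1]$, there are constants $p_0=(s\ell)^{O(s)}$ and $\Lambda=(2/\epsilon)^{(s\ell)^{O(s)}}$ such that the following holds for every field $\F$ of characteristic zero or greater than $p_0$, every block length $n$ and every $k\le(s-1-\epsilon)n$.

Let $S\subseteq\F$ have size $n$, and let $E_\alpha\subseteq\F^s$ have size at most $\ell$ for each $\alpha\in S$. Then at most $\Lambda$ polynomials $f\in\F[X]$ of degree less than $k$ satisfy
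\[
\big(f(\alpha),f^{(1)}(\alpha),\dots,f^{(s-1)}(\alpha)\big)\in E_\alpha
\]
for at least a $1-1/\Lambda$ fraction of $\alpha\in S$. If $\F$ is finite, a Las Vegas algorithm finds all of them in expected time $\Lambda\cdot n\cdot\poly(\log n,\log|\F|)$.
\end{restatable}

The rate of the code is $k/sn$, so the theorem covers every fixed rate below $1-1/s$. The evaluation set is arbitrary, and the characteristic only has to exceed a constant, rather than the degree $k$. The next theorem shows that the rate cannot be improved.

\begin{theorem}[The threshold is exact]\label{thm:lower}
Let $s\ge1$, $\ell\ge2$ and $\epsilon\in(0,1]$. For every sufficiently large prime $p\equiv1\pmod\ell$, there are a set $S\subseteq\F_p$ of size $n\ge p/2$ and lists $E_\alpha\subseteq\F_p^s$ of size at most $\ell$, such that at least $\epsilon n/4s$ polynomials of degree less than $(s-1+1/\ell+\epsilon)n$ agree with the lists at every point of $S$.
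\end{theorem}

Thus $1-1/s$ is the supremum of the rates at which order-$s$ multiplicity codes have bounded zero-error list size for all $\ell$. For a fixed $\ell$, the two theorems locate the threshold to within $1/s\ell$. Applying Theorem~\ref{thm:main} to the coordinates that are not erased gives the following.

\begin{corollary}[Capacity for erasures]\label{cor:erasures}
Let $\epsilon\in(0,1)$, $s\ge2/\epsilon$ and $\ell\ge1$. Over finite fields of characteristic greater than $p_0$, every order-$s$ multiplicity code of rate $R$ is list recoverable from input lists of size $\ell$, even when up to a $1-R-\epsilon$ fraction of the coordinates is erased and an $\Omega_{s,\ell}(1)$ fraction of the remaining ones is in error. The list size is $O_{s,\ell}(1)$, and the expected running time is $O_{s,\ell}(n\cdot\poly(\log n,\log|\F|))$.
\end{corollary}

By Theorem~\ref{thm:lower} with $\ell=2$, the corollary fails for $s<1/(2\epsilon)$. So the required multiplicity is $\Theta(1/\epsilon)$, where the earlier results needed $\Omega(\ell/\epsilon^2)$.

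\begin{remark}
Results about multiplicity codes usually carry over to FRS codes. This one does not. For every folding parameter and every positive rate, some constant $\ell$ gives FRS codes lists of linear size (Proposition~\ref{prop:frs}).
\end{remark}

\begin{remark}
We reach capacity for erasures, but not for errors. The fraction of errors that we tolerate is a small constant depending on $s$, $\ell$ and $\epsilon$. Whether a multiplicity independent of $\ell$ gives constant list size from a $1-R-\epsilon$ fraction of errors remains open. Also, our constant $\Lambda$ is far larger than the list sizes known for $s\ge\Omega(\ell/\epsilon^2)$, and in that range the earlier results are preferable.
\end{remark}

\subsection{An overview of the proof}

We start from the lattice view of interpolation in \cite{Ale05,GHKS24,GHKS25}. Consider polynomials $Q(X,Y_0,\dots,Y_M)$ such that $Q(X,f,f^{(1)},\dots,f^{(M)})$ vanishes to high order at $\alpha$ whenever $f$ agrees with the list at $\alpha$. They form a lattice over $\F[X]$, and every short vector of this lattice is a differential equation satisfied by all the polynomials we are looking for. As in \cite{BCPZZ26}, we let $Q$ be nonlinear in the $Y$-variables and let the order $M$ be much larger than $s$. A single such equation can have many solutions, and we do not know how to solve it quickly. Our algorithm has the following two steps instead.
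\begin{itemize}
\item \textbf{Many differential equations.} We compute a reduced basis of the lattice, and prove that all but $L$ of its vectors are short. The constant $L$ does not grow with the $Y$-degree that we allow.
\item \textbf{Eliminating the derivatives.} The short vectors span a subspace of codimension at most $L$, so this subspace contains a nonzero combination of $1,Y_0,\dots,Y_0^L$. This is a bivariate polynomial $H(X,Y_0)$ with $H(X,f)\equiv0$ for every $f$ in the list, and we find its roots as in Sudan's algorithm \cite{Sud97}.
\end{itemize}

The main task is to bound the number $r$ of long vectors. To see the idea, consider the closely related task of bounding the size $r$ of a list $f_1,\dots,f_r$ with no errors. Order the monomials in $Y_0,\dots,Y_M$, and greedily choose $r$ of them whose values on the list are linearly independent over $\F(X)$. Let $\Phi$ be the sum of their degrees. The $r\times r$ determinant of these values is a nonlinear analogue of the Wronskian, and has degree at most $k\Phi$. We show that it vanishes to order at least $(s-1)\Phi-Mr$ at each $\alpha\in S$. When $k\le(s-1-\epsilon)n$, this forces the average degree $\Phi/r$ to be bounded. There are few monomials of bounded degree, so $r$ is bounded.

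Write $T=X-\alpha$. If $\ell=1$, every $f$ in the list has the form $c+T^sz$ for the same polynomial $c=\sum_{e<s}c_eT^e$. Under this substitution, a monomial of degree $d$ in the derivatives of $f$ becomes $T^{sd}$ times the same monomial in the derivatives of $z$, plus earlier monomials. The determinant is therefore divisible by $T^{s\Phi}$. The difficulty for $\ell>1$ is that $c$ depends on $f$, so it cannot simply be subtracted.

There are two ways to remove a coefficient $c_e$ without knowing it. The first is to apply the operator $T\frac{d}{dT}-e$. This uses one derivative and loses one unit of vanishing, so treating all $s$ coefficients in this way loses everything. The second is to approximate $c_e$ by a linear combination of the derivatives of $f$, and then subtract a polynomial in these approximations. Since there are only $\ell$ possibilities for $c$, a polynomial of bounded degree turns a rough approximation into a very good one. Subtracting it does not change the determinant, provided that its monomials come earlier in the order. So this method can only correct derivatives whose order is much higher than the orders used in the approximation.

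We combine the two methods. We divide the orders $0,\dots,M$ into $s+1$ \emph{levels} that begin at rapidly increasing orders, and at level $i$ we work only up to errors of order $T^{i+1}$. The coefficients $c_0,\dots,c_{i-1}$ are subtracted using approximations from level $i-1$. The coefficient $c_i$ is removed by one derivative. The coefficients $c_{i+1},\dots,c_{s-1}$ are too small to matter. At each level we spend at most one derivative, whatever the value of $\ell$, and this is where $s-1$ comes from.

Several ingredients are borrowed. The approximation of $c_e$ is a form of the reverse Taylor expansion of \cite{BCPZZ26}. Comparing the degree of a Wronskian with its zeros is the method of Guruswami and Kopparty \cite{GK16}, and determinants of monomials evaluated at solutions go back to Bombieri and Pila \cite{BP89}. The polynomials that sharpen an approximation are modulus amplifiers, as in \cite{BT94}. Eliminating variables from several short vectors is familiar from multivariate versions of Coppersmith's method (see \cite{CH13}), where its success is usually a heuristic assumption. The division into levels, and the resulting bound on the number of long vectors, are new as far as we know.

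\subsection*{Organization}
Section~\ref{sec:prelims} sets up notation and recalls the subroutines that we use. Section~\ref{sec:technical} constructs the bivariate equation and contains the main argument. In Section~\ref{sec:algorithm} we describe the algorithm and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:erasures}. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

\begin{itemize}
\item We write $[N]=\{0,1,\dots,N-1\}$, and $K=\F(X)$ for the field of rational functions.
\item We write $(u)_j=u(u-1)\cdots(u-j+1)$, with $(u)_0=1$. These polynomials form a basis of $\F[u]$, and those with $j\ge J$ form a basis of the multiples of $(u)_J$.
\item For $h\in K$, $\ord_\alpha h$ is the order of vanishing of $h$ at $\alpha$. For a vector or a polynomial with coefficients in $K$, it is the smallest order of a coefficient.
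\item The total degree of a monomial $\mu$ is denoted by $|\mu|$, and $\tilde O(d)$ stands for $d\cdot\poly(\log d)$.
\end{itemize}

\subsection{Univariate multiplicity codes}

\begin{definition}[Multiplicity codes]
Let $\F$ have characteristic zero or at least $s$, let $S\subseteq\F$ have size $n$, and let $k\le sn$. The order-$s$ multiplicity code maps a polynomial $f\in\F[X]$ of degree less than $k$ to the word $\enc_s(f)\in(\F^s)^S$ given by
\[
\enc_s(f)|_\alpha=\big(f(\alpha),f^{(1)}(\alpha),\dots,f^{(s-1)}(\alpha)\big),
\]
where $f^{(j)}$ is the $j$-th derivative of $f$. Its rate is $k/sn$.
\end{definition}

A \emph{received word} is a collection of lists $E_\alpha\subseteq\F^s$ of size at most $\ell$, one for each $\alpha\in S$. We assume that the lists are nonempty, since adding a symbol to an empty list can only increase the output. We say that $f$ \emph{agrees} with the received word at $\alpha$ if $\enc_s(f)|_\alpha\in E_\alpha$.

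Whenever a point $\alpha$ is fixed, we write $T=X-\alpha$. The symbol $\enc_s(f)|_\alpha$ carries the same information as $f\bmod T^s$. We therefore regard the elements of $E_\alpha$ as polynomials $c=\sum_{e\in[s]}c_eT^e$. With this convention, $f$ agrees at $\alpha$ if and only if $f=c+T^sz$ for some $c\in E_\alpha$ and $z\in\F[X]$.

\subsection{Differential polynomials and lattices}

Fix an integer $M$, and write $K[Y]=K[Y_0,\dots,Y_M]$. For $Q\in K[Y]$ and $f\in\F[X]$, let $Q[f]=Q(f,f^{(1)},\dots,f^{(M)})\in K$. Let $D$ be the derivation $d/dX$, extended to new variables $Z_0,Z_1,\dots$ by $DZ_j=Z_{j+1}$.

\begin{definition}[Guaranteed order of vanishing]
For $\alpha\in S$ and $c\in E_\alpha$, let $\sigma_c\colon K[Y]\to K[Z_0,\dots,Z_M]$ be the $K$-algebra homomorphism with $\sigma_c(Y_j)=D^j(c+T^sZ_0)$. Define
\[
\nu_\alpha(Q)=\min_{c\in E_\alpha}\ord_\alpha\sigma_c(Q).
\]
\end{definition}

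Clearly $\nu_\alpha(Q+Q')\ge\min(\nu_\alpha(Q),\nu_\alpha(Q'))$, and $\nu_\alpha(hQ)=\ord_\alpha h+\nu_\alpha(Q)$ for $h\in K$. Also, $\nu_\alpha(\mu)\ge0$ for every monomial $\mu$ in the $Y$-variables.

\begin{proposition}\label{prop:nu}
Let $Q\in K[Y]$ and $\alpha\in S$.
\begin{enumerate}
\item If $f$ agrees with the received word at $\alpha$, then $\ord_\alpha Q[f]\ge\nu_\alpha(Q)$.
\item If $Q$ has total degree at most $C$ and $\nu_\alpha(Q)\ge0$, then $\ord_\alpha Q\ge-(s+M)C$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f=c+T^sz$, then $Q[f]$ is obtained from $\sigma_c(Q)$ by substituting the polynomial $z^{(j)}$ for $Z_j$. This gives the first item. For the second, $\sigma_c$ is an invertible affine change of variables. Its inverse sends $Z_j$ to $D^j(T^{-s}(Y_0-c))$, where $DY_i=Y_{i+1}$, and the coefficients of this affine form have order at least $-(s+M)$. Apply the inverse to $\sigma_c(Q)$, which has degree at most $C$ and coefficients of nonnegative order.
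\end{proof}

The following linear forms describe polynomials in the Euler operator $\theta=TD$ at a point $\alpha$.

\begin{definition}[Euler forms]
For $q(u)=\sum_{j\le M}q_j\,(u)_j\in\F[u]$, define $\form q=\sum_{j\le M}q_jT^jY_j$.
\end{definition}

If $q$ is monic of degree $d$, then $\form q$ is $T^dY_d$ plus a combination of $Y_0,\dots,Y_{d-1}$.

\begin{proposition}\label{prop:euler}
Let $q\in\F[u]$ have degree at most $M$, and write $q(u+s)=\sum_jq^*_j\,(u)_j$. Then for all $c\in E_\alpha$,
\[
\sigma_c(\form q)=\sum_{e\in[s]}q(e)\,c_eT^e+\sum_{j\le M}q^*_j\,T^{s+j}Z_j .
\]
\end{proposition}

\begin{proof}
Since $T^jD^j=(\theta)_j$ as operators, the left side equals $q(\theta)(c+T^sZ_0)$. Now $q(\theta)$ multiplies $T^e$ by $q(e)$, and $q(\theta)(T^sZ_0)=T^sq(\theta+s)Z_0=T^s\sum_jq^*_jT^jZ_j$.
\end{proof}

Finally, we recall polynomial lattices.

\begin{definition}[Lattices and reduced bases]
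A \emph{lattice} is an $\F[X]$-submodule of $\F[X]^N$. The degree of a vector is the largest degree of its entries. A basis $b_1,\dots,b_m$ of a lattice is \emph{reduced} if for all $a_1,\dots,a_m\in\F[X]$,
\[
\deg\Big(\sum_ia_ib_i\Big)=\max_i\,(\deg a_i+\deg b_i).
\]
\end{definition}

\begin{theorem}[\cite{Ale05,GSSV12}]\label{thm:reduce}
Let $A$ be a nonsingular $N\times N$ matrix over $\F[X]$ whose entries have degree at most $d$. The lattice generated by the rows of $A$ has a reduced basis, and one can be computed deterministically with $\tilde O(d)\cdot\poly(N)$ field operations.
\end{theorem}

We also use fast polynomial arithmetic \cite[Chapters 8--11]{vzGG}. If pairwise coprime moduli have total degree $d$, then computing all the remainders of a polynomial of degree less than $d$, and Chinese remaindering, both take $\tilde O(d)$ field operations. Linear systems of size $N$ with entries of degree $d$ can be solved over $K$ with $\tilde O(d)\cdot\poly(N)$ field operations by fraction-free Gaussian elimination, because all the intermediate entries are minors.

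\section{Fast construction of a bivariate equation}\label{sec:technical}

Throughout this section we fix $s\ge2$, $\ell\ge1$ and $\epsilon\in(0,1]$, and we use the parameters
\begin{equation}\label{eq:params}
\begin{gathered}
J_0=0,\qquad J_{i+1}=(2s+2)^2\,\ell\,(J_i+2s),\qquad M=J_s,\\
L=\big\lceil 2(9/\epsilon)^{M+1}\big\rceil,\qquad C=sL,\qquad B=(s+M)C.
\end{gathered}
\end{equation}
Summing the geometric series gives $M\le4s\,((2s+2)^2\ell)^s=(s\ell)^{O(s)}$. We assume that the characteristic of $\F$ is zero or greater than $M+s$. The goal of the section is the following theorem.

\begin{theorem}\label{thm:H}
Let $k\le(s-1-\epsilon)n$. For every received word there is a nonzero polynomial $H\in\F[X,Y_0]$, of degree at most $L$ in $Y_0$ and at most $L(kL+n)$ in $X$, such that $H(X,f(X))\equiv0$ for every $f$ of degree less than $k$ that agrees with the received word on at least $(1-1/B)n$ points.

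Moreover, such an $H$ can be computed deterministically with $\tilde O(n)\cdot C^{O(M)}$ field operations.
\end{theorem}

We first choose the monomials used for interpolation. For $0\le j\le M$, the \emph{level} of $j$, denoted by $\lev(j)$, is the largest $i\le s$ with $J_i\le j$. Only $j=M$ has level $s$. Put
\[
\gamma_j=j+s-\lev(j)-\tfrac12 .
\]
The level increases by at most one from $j$ to $j+1$. Hence
\begin{equation}\label{eq:gamma}
s-\tfrac12=\gamma_0\le\gamma_1\le\dots\le\gamma_{M-1}=\gamma_M,
\qquad j-\tfrac12\le\gamma_j\le j+s-\tfrac12 .
\end{equation}
We assign \emph{costs} to the variables by
\[
\cost(Y_0)=s-1,\qquad\cost(Y_{j+1})=\gamma_j\quad\text{for }j\in[M].
\]
So $\cost(Y_j)$ is nondecreasing in $j$, and $1\le\cost(Y_j)\le j+s-1$. The cost of a monomial $\prod_jY_j^{a_j}$ is $\sum_ja_j\cost(Y_j)$, and its \emph{weight} is $\sum_jja_j$. The cost of a polynomial is the largest cost of a monomial that occurs in it, and the zero polynomial has cost $-\infty$. We order the monomials by cost, and those of equal cost by weight, breaking the remaining ties in a fixed way. This order does not depend on $\alpha$.

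Let $\calP\subseteq K[Y]$ be the $K$-span of the monomials of cost at most $C$. These have degree at most $C$, so the dimension $N$ of $\calP$ is at most $(C+1)^{M+1}$. The space $\calP$ contains $1,Y_0,\dots,Y_0^L$. Our lattice is
\[
\calL=\big\{Q\in\calP\;:\;Q\text{ has coefficients in }\F[X]\text{, and }\nu_\alpha(Q)\ge B\text{ for all }\alpha\in S\big\}.
\]
Let $\Pi=\prod_{\alpha\in S}(X-\alpha)$. Then $\Pi^B\mu\in\calL$ for every monomial $\mu\in\calP$, so $\calL$ has rank $N$.

We measure $Q=\sum_\mu Q_\mu(X)\,\mu$ by its weighted degree $\wdeg Q=\max_\mu(\deg Q_\mu+k|\mu|)$. This is the ordinary degree of the vector $(X^{k|\mu|}Q_\mu)_\mu$, and a reduced basis of $\calL$ will always mean one that is reduced for $\wdeg$. We call $Q\in\calL$ \emph{short} if $\wdeg Q<(B-1)n$, and \emph{long} otherwise. Short vectors give differential equations for the list (Lemma~\ref{lem:short}). The next proposition says that there are very many of them.

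\begin{proposition}\label{prop:few}
If $k\le(s-1-\epsilon)n$, then every reduced basis of $\calL$ has at most $L$ long vectors.
\end{proposition}

The proof compares the degree of a determinant with its zeros. For a surjective $K$-linear map $\pi\colon\calP\to K^r$, go through the monomials of $\calP$ in order, and keep a monomial if its image is not in the span of the images of the earlier monomials. We call the monomials $\mu_1,\dots,\mu_r$ that are kept, in this order, the \emph{greedy basis} of $\pi$. The zeros are supplied by the following statement about one evaluation point.

\begin{proposition}\label{prop:local}
Let $\alpha\in S$, and let $\pi\colon\calP\to K^r$ be a surjective $K$-linear map such that $\ord_\alpha\pi(Q)\ge\nu_\alpha(Q)$ for all $Q\in\calP$. If $\mu_1,\dots,\mu_r$ is the greedy basis of $\pi$, then
\[
\ord_\alpha\det\big(\pi(\mu_1),\dots,\pi(\mu_r)\big)\;\ge\;(s-1)\sum_{i=1}^r|\mu_i|-Mr .
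\]
\end{proposition}

We prove Proposition~\ref{prop:local} in Section~\ref{sec:single}, and deduce Proposition~\ref{prop:few} from it in Section~\ref{sec:combine}.

\subsection{The determinant at a single evaluation point}\label{sec:single}

Fix $\alpha\in S$, and drop it from the notation $E_\alpha$, $\nu_\alpha$ and $\ord_\alpha$. We will need half-integer orders of vanishing, so we work over the field $K'=K(t)$ with $t^2=T$ and $\ord t=1/2$. Let $\calO\subseteq K'$ be the ring of elements of nonnegative order. It is a discrete valuation ring with maximal ideal $t\calO$. The maps $\sigma_c$ extend $K'$-linearly to $K'[Y]$, and $\nu$ is defined on $K'[Y]$ by the same formula as before.

Put
\[
w_j=T^{\gamma_j}Z_j,\qquad\calR=\calO[w_0,\dots,w_M].
\]
We call $Q\in K'[Y]$ \emph{integral} if $\sigma_c(Q)\in\calR$ for every $c\in E$. The integral polynomials form an $\calO$-algebra that contains $Y_0$, and they satisfy $\nu(Q)\ge0$. In this subsection, a congruence modulo $T^a$ means a congruence modulo $T^a\calR$. In terms of the $w_j$, Proposition~\ref{prop:euler} reads
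\begin{equation}\label{eq:euler}
\sigma_c(\form q)=\sum_{e\in[s]}q(e)\,c_eT^e+\sum_{j\le M}q^*_j\,T^{\lev(j)+1/2}\,w_j .
\end{equation}

The first lemma uses the derivatives from level $i$ to recognize the coefficients $c_0,\dots,c_i$ of a symbol. Let $E^{(i)}=\{c\bmod T^{i+1}:c\in E\}$, so that $|E^{(i)}|\le\ell$ and $E^{(s-1)}=E$.

\begin{lemma}[Selectors]\label{lem:selectors}
For every $i\in[s]$ and $\tau\in E^{(i)}$, there is an integral polynomial $\chi_{i,\tau}$ of cost at most $J_{i+1}-1$ such that, for every $c\in E$,
\[
\sigma_c(\chi_{i,\tau})\equiv
\begin{cases}
1&\text{if }(c\bmod T^{i+1})=\tau,\\
0&\text{otherwise,}
\end{cases}
\pmod{T^{s+1}}.
\]
\end{lemma}

\begin{proof}
The integers in $[s+J_i]$ are distinct in $\F$. For $0\le e\le i$, let $q_e\in\F[u]$ be the polynomial of degree less than $s+J_i\le M$ that equals $1$ at $e$ and $0$ at the other points of $[s+J_i]$. Set $A_e=T^{-e}\form{q_e}$. It involves only the variables $Y_j$ with $j<s+J_i$, so $\cost(A_e)\le J_i+2s$.

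The polynomial $q_e(u+s)$ is divisible by $(u)_{J_i}$. So the second sum in \eqref{eq:euler} contains only terms with $j\ge J_i$, and these have $\lev(j)\ge i\ge e$. The first sum is $c_eT^e$. It follows that $A_e$ is integral and
\[
\sigma_c(A_e)\equiv c_e\pmod t\qquad\text{for all }c\in E .
\]

For each $\tau'\in E^{(i)}$ other than $\tau$, choose an index $e(\tau')\le i$ at which the coefficients of $\tau$ and $\tau'$ differ, and define
\[
\psi=\prod_{\tau'\ne\tau}\frac{A_{e(\tau')}-\tau'_{e(\tau')}}{\tau_{e(\tau')}-\tau'_{e(\tau')}} .
\]
Modulo $t$, the element $\sigma_c(\psi)$ is $1$ if $(c\bmod T^{i+1})=\tau$, and $0$ otherwise. Let $m=2s+2$ and
\[
\chi_{i,\tau}=1-(1-\psi^m)^m .
\]
If $\sigma_c(\psi)\equiv0\pmod t$, then $\sigma_c(\chi_{i,\tau})\equiv0\pmod{t^m}$. If $\sigma_c(\psi)\equiv1\pmod t$, then $\sigma_c(\chi_{i,\tau})\equiv1\pmod{t^m}$. Since $t^m=T^{s+1}$, this is the required congruence. Finally, the cost of $\chi_{i,\tau}$ is at most $m^2(\ell-1)(J_i+2s)\le J_{i+1}-1$.
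\end{proof}

Next we use the selectors to make the derivatives look the same for all the symbols in the list. Define elements of $\calR$ by
\[
g_j=\big(j+s-\lev(j)\big)\,w_j+T^{\lev(j+1)-\lev(j)}\,w_{j+1}\quad\text{for }j\in[M],\qquad g_M=w_M .
\]
For $j\in[M]$, the integer $j+s-\lev(j)$ lies between $1$ and $M+s$, so it is nonzero in $\F$. The passage from the $w_j$ to the $g_j$ is thus triangular and invertible over $\calO$, and hence
\begin{equation}\label{eq:g}
\calR=\calO[g_0,\dots,g_M],\qquad\ord g_j\ge\gamma_j .
\end{equation}
Here $\ord g_j$ is the order of $g_j$ as a polynomial in the $Z$-variables, and the inequality holds because $\gamma_{j+1}\ge\gamma_j$.

\begin{lemma}[Corrected derivatives]\label{lem:corrected}
For each $0\le j\le M$ there is an integral polynomial $F_j$ of cost at most $\gamma_j$ such that
\[
\sigma_c(F_j)\equiv g_j\pmod t\qquad\text{for all }c\in E.
\]
For $j<M$, the polynomial $F_j$ is equal to $T^{\cost(Y_{j+1})-(s-1)}\,Y_{j+1}$ plus a combination of monomials that have either smaller cost than $Y_{j+1}$, or the same cost and smaller weight.
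\end{lemma}

\begin{proof}
Let $i=\lev(j)$, and define
\[
q(u)=
\begin{cases}
(u-i)\,(u-s)_j&\text{if }j<M,\\
(u-s)_M&\text{if }j=M.
\end{cases}
\]
For $j<M$ we have $q(u+s)=(u)_{j+1}+(j+s-i)(u)_j$, and for $j=M$ we have $q(u+s)=(u)_M$. In both cases \eqref{eq:euler} gives
\begin{equation}\label{eq:centre}
\sigma_c(\form q)=\sum_{e\in[s]}q(e)\,c_eT^e+T^{i+1/2}g_j .
\end{equation}
Consider the sum on the right. The terms with $e>i$ are zero modulo $T^{i+1}$. The term with $e=i$ is zero if $j<M$, since $q(i)=0$, and it is absent if $j=M$, since then $i=s$. The terms with $e<i$ depend only on $c\bmod T^i$. To cancel them, put $\Xi=0$ if $i=0$, and otherwise put
\[
\Xi=\sum_{\tau\in E^{(i-1)}}\Big(\sum_{e\in[i]}q(e)\,\tau_eT^e\Big)\,\chi_{i-1,\tau}.
\]
By Lemma~\ref{lem:selectors}, $\sigma_c(\Xi)\equiv\sum_{e\in[i]}q(e)c_eT^e$ modulo $T^{s+1}$, and hence also modulo $T^{i+1}$. Therefore
\[
F_j=T^{-i-1/2}\big(\form q-\Xi\big)
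\]
is integral, and $\sigma_c(F_j)\equiv g_j\pmod t$ for all $c\in E$.

We turn to the cost. By Lemma~\ref{lem:selectors} and \eqref{eq:gamma}, $\cost(\Xi)\le J_i-1<j-\frac12\le\gamma_j$. If $j<M$, then $\form q$ is $T^{j+1}Y_{j+1}$ plus a combination of $Y_0,\dots,Y_j$. These variables have smaller weight than $Y_{j+1}$, and their cost is at most $\cost(Y_{j+1})=\gamma_j$. The coefficient of $Y_{j+1}$ in $F_j$ is $T^{j-i+1/2}=T^{\gamma_j-(s-1)}$, as claimed. If $j=M$, then $\cost(\form q)=\cost(Y_M)=\gamma_{M-1}=\gamma_M$.
\end{proof}

The two lemmas imply that an integral polynomial can be approximated to order $b$ at a cost of about $b$, simultaneously for all the symbols in the list.

\begin{lemma}[Approximation]\label{lem:approx}
For every integral $Q$ and every real number $b$, there is an integral $Q'$ with $\cost(Q')<b+M$ and $\nu(Q-Q')\ge b$.
\end{lemma}

\begin{proof}
For an exponent vector $a=(a_0,\dots,a_M)$, write $g^a=\prod_jg_j^{a_j}$ and $\gamma(a)=\sum_ja_j\gamma_j$. By \eqref{eq:g}, the $g^a$ form a basis of $\calR$ over $\calO$. Let $\calR_b$ be the $\calO$-span of those with $\gamma(a)\ge b$. Every element of $\calR_b$ has order at least $b$.

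Since all the $\gamma_j$ are positive, the module $\mathcal N=(\calR/\calR_b)^E$ is free of finite rank. It has a basis indexed by the pairs $(c,a)$ with $c\in E$ and $\gamma(a)<b$. The basis vector for $(c,a)$ has $g^a$ in coordinate $c$ and zero elsewhere. Map each integral polynomial $Q$ to $(\sigma_c(Q)\bmod\calR_b)_{c\in E}\in\mathcal N$. By Lemmas~\ref{lem:selectors} and~\ref{lem:corrected}, the image of
\[
F_{c,a}=\chi_{s-1,c}\prod_{j}F_j^{a_j}
\]
is congruent to the basis vector for $(c,a)$ modulo $t\mathcal N$. A square matrix over $\calO$ that is congruent to the identity modulo $t$ is invertible. So the images of the $F_{c,a}$ generate $\mathcal N$.

Let $Q'$ be an $\calO$-linear combination of the $F_{c,a}$ with the same image as $Q$. Then $\sigma_c(Q-Q')\in\calR_b$ for all $c\in E$, so $\nu(Q-Q')\ge b$. Also, $\cost(F_{c,a})\le J_s-1+\gamma(a)<b+M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
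Extend $\pi$ linearly to the $K'$-span $\calP'$ of $\calP$. The inequality $\ord\pi(Q)\ge\nu(Q)$ still holds on $\calP'$. Indeed, write $Q=Q_0+tQ_1$ with $Q_0,Q_1\in\calP$. Elements of $K$ have integer order, so no cancellation occurs between the two parts, and $\nu(Q)=\min(\nu(Q_0),\nu(Q_1)+\frac12)$.

For a monomial $\mu=\prod_jY_j^{a_j}$ in $\calP$, define the integral polynomial
\[
\tilde\mu=Y_0^{a_0}\prod_{j=1}^MF_{j-1}^{a_j}.
\]
Cost and weight are additive under multiplication of monomials. So by Lemma~\ref{lem:corrected}, $\tilde\mu$ is $T^{\cost(\mu)-(s-1)|\mu|}\,\mu$ plus a combination of monomials that come before $\mu$ in the order. In particular, $\tilde\mu\in\calP'$. By the greedy choice, $\pi$ maps every monomial that comes before $\mu_i$ into the span of $\pi(\mu_1),\dots,\pi(\mu_{i-1})$. Hence the matrix $A=(\pi(\tilde\mu_1),\dots,\pi(\tilde\mu_r))$ arises from $(\pi(\mu_1),\dots,\pi(\mu_r))$ by triangular column operations, and
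\begin{equation}\label{eq:triangular}
\ord\det A=\ord\det\big(\pi(\mu_1),\dots,\pi(\mu_r)\big)+\sum_{i=1}^r\big(\cost(\mu_i)-(s-1)|\mu_i|\big).
\end{equation}

The entries of $A$ lie in $\calO$, because the $\tilde\mu_i$ are integral. By the Smith normal form, there are matrices $U,V$, invertible over $\calO$, such that $UAV$ is diagonal with entries $T^{d_1},\dots,T^{d_r}$, where $d_1\le\dots\le d_r$. We claim that
\begin{equation}\label{eq:smith}
d_i\ge\cost(\mu_i)-M\qquad\text{for }1\le i\le r.
\end{equation}

Fix $i$, and apply Lemma~\ref{lem:approx} with $b=\cost(\mu_i)-M$ to each of $\tilde\mu_1,\dots,\tilde\mu_r$. The approximating polynomials have cost less than $\cost(\mu_i)$. So they lie in $\calP'$, and $\pi$ maps them into the span of $\pi(\mu_1),\dots,\pi(\mu_{i-1})$. This gives a decomposition $A=A'+A''$, in which $A'$ has rank less than $i$ and all the entries of $A''$ have order at least $b$.

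Suppose that $d_i<b$. Consider the top left $i\times i$ block of $UA'V=UAV-UA''V$, and divide its rows by $T^{d_1},\dots,T^{d_i}$ respectively. The result is congruent to the identity modulo $t$, so the block is nonsingular. This contradicts the bound on the rank of $A'$, and proves \eqref{eq:smith}.

Summing \eqref{eq:smith} over $i$ gives $\ord\det A\ge\sum_i\cost(\mu_i)-Mr$. The costs cancel against those in \eqref{eq:triangular}, and the proposition follows.
\end{proof}

\subsection{Combining the evaluation points}\label{sec:combine}

Fix a reduced basis of $\calL$, and let $r$ be the number of its long vectors. This basis is also a basis of $\calP$ over $K$. For $Q\in\calP$, let $\pi(Q)\in K^r$ be the list of the coefficients of the long vectors in the expansion of $\Pi^BQ$. The map $\pi$ is surjective, and its kernel is the $K$-span of the short basis vectors.

\begin{lemma}\label{lem:pi}
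The map $\pi$ has the following properties.
\begin{enumerate}
\item For every monomial $\mu\in\calP$, the entries of $\pi(\mu)$ are polynomials of degree at most $k|\mu|+n$.
\item For every $\alpha\in S$ and $Q\in\calP$, we have $\ord_\alpha\pi(Q)\ge\nu_\alpha(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\Pi^B\mu$ lies in $\calL$ and has weighted degree $Bn+k|\mu|$. The basis is reduced, and a long vector has weighted degree at least $(B-1)n$. So the coefficient of a long vector has degree at most $k|\mu|+n$.

For the second item, we may assume that $Q\ne0$, and after multiplying by a power of $X-\alpha$, that $\nu_\alpha(Q)=0$. By Proposition~\ref{prop:nu} and the choice $B=(s+M)C$, the coefficients of $\Pi^BQ$ have no pole at $\alpha$. So there is $h\in\F[X]$ with $h(\alpha)\ne0$ such that the coefficients of $h\,\Pi^BQ$ are polynomials, all divisible by $(X-\beta)^B$ for every $\beta\in S\setminus\{\alpha\}$. Then $\nu_\beta(h\,\Pi^BQ)\ge B$ for all such $\beta$, and $\nu_\alpha(h\,\Pi^BQ)=B$. Thus $h\,\Pi^BQ\in\calL$. Hence $h\,\pi(Q)\in\F[X]^r$, and $\ord_\alpha\pi(Q)\ge0$.
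\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Assume that $r\ge1$. Let $\mu_1,\dots,\mu_r$ be the greedy basis of $\pi$, and put
\[
\Phi=\sum_{i=1}^r|\mu_i|,\qquad W=\det\big(\pi(\mu_1),\dots,\pi(\mu_r)\big).
\]
By the first item of Lemma~\ref{lem:pi}, $W$ is a nonzero polynomial of degree at most $k\Phi+nr$. By the second item and Proposition~\ref{prop:local}, it vanishes to order at least $(s-1)\Phi-Mr$ at each of the $n$ points of $S$. Hence
\[
n\big((s-1)\Phi-Mr\big)\le k\Phi+nr\le n(s-1-\epsilon)\Phi+nr,
\]
which gives $\Phi\le(M+1)r/\epsilon$.

It follows that at least $r/2$ of the $\mu_i$ have degree at most $d=\lfloor2(M+1)/\epsilon\rfloor$. These are distinct monomials in $M+1$ variables, so
\[
\frac r2\le\binom{M+1+d}{M+1}\le\Big(\frac{3(M+1+d)}{M+1}\Big)^{M+1}\le(9/\epsilon)^{M+1}.
\]
Therefore $r\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}

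Two lemmas remain. The first is the usual count of zeros, and the second computes a reduced basis.

\begin{lemma}\label{lem:short}
If $Q\in\calL$ is short, and $f$ has degree less than $k$ and agrees with the received word on at least $(1-1/B)n$ points, then $Q[f]\equiv0$.
\end{lemma}

\begin{proof}
The polynomial $Q[f]$ has degree at most $\wdeg Q<(B-1)n$. By Proposition~\ref{prop:nu}, it vanishes to order at least $B$ at each point of agreement. So it has at least $(B-1)n$ zeros, counted with multiplicity.
\end{proof}

\begin{lemma}\label{lem:basis}
For $k\le sn$, a reduced basis of $\calL$ can be computed deterministically with $\tilde O(n)\cdot C^{O(M)}$ field operations. Its vectors have weighted degree at most $Bn+kC$.
\end{lemma}

\begin{proof}
List each $E_\alpha$ as $c_{\alpha,0},\dots,c_{\alpha,\ell-1}$, repeating symbols if necessary. We form a matrix $\Gamma$ over $\F[X]$ with a row for each monomial $\mu\in\calP$, and a column for each pair $(j,Z^a)$, where $j\in[\ell]$ and $Z^a$ is a monomial of degree at most $C$. Its entry is the polynomial of degree less than $Bn$ that is congruent modulo $(X-\alpha)^B$, for every $\alpha\in S$, to the coefficient of $Z^a$ in $\sigma_{c_{\alpha,j}}(\mu)$. The residues at one point take $C^{O(M)}$ operations to compute. By Chinese remaindering, $\Gamma$ takes $\tilde O(n)\cdot C^{O(M)}$ operations. Viewing $Q$ as the row vector of its coefficients, we have
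\[
\calL=\big\{Q\in\F[X]^N:Q\,\Gamma\equiv0\bmod\Pi^B\big\}.
\]

Let $d=Bn+kC+1$. The lattice $\calL$ is generated by its vectors of weighted degree less than $d$, because it contains all the $\Pi^B\mu$, and any vector can be reduced modulo these. Let $\Delta$ be the diagonal matrix with entries $X^{k|\mu|}$, and apply Theorem~\ref{thm:reduce} to the nonsingular matrix
\[
\begin{pmatrix}
X^d\,\Gamma&\Delta\\
X^d\,\Pi^B I&0
\end{pmatrix}.
\]
It has $C^{O(M)}$ rows, and its entries have degree $O(Bn)$. In the lattice generated by its rows, the vectors whose first block is zero are exactly the vectors $(0,Q\Delta)$ with $Q\in\calL$. Every vector of degree less than $d$ is of this form, since its first block is divisible by $X^d$. The members of a reduced basis that have degree less than $d$ generate all the lattice vectors of degree less than $d$. These members therefore give a reduced basis of $\calL$.
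\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Compute a reduced basis of $\calL$ by Lemma~\ref{lem:basis}, and let $\pi\colon\calP\to K^r$ be the map of Section~\ref{sec:combine}. By Proposition~\ref{prop:few}, $r\le L$. So the $L+1$ vectors $\pi(1),\pi(Y_0),\dots,\pi(Y_0^L)$ are linearly dependent over $K$. Their entries are polynomials of degree at most $kL+n$, by Lemma~\ref{lem:pi}. By Cramer's rule, there are polynomials $h_0,\dots,h_L$ of degree at most $L(kL+n)$, not all zero, with $\sum_ih_i\,\pi(Y_0^i)=0$. Put
\[
H=\sum_{i=0}^Lh_i(X)\,Y_0^i .
\]
Then $H$ lies in the kernel of $\pi$, so it is a $K$-linear combination of short vectors. By Lemma~\ref{lem:short}, $H(X,f(X))=H[f]\equiv0$ for every $f$ as in the theorem.

The vectors $\pi(Y_0^i)$ and the polynomials $h_i$ are found by solving linear systems of size $C^{O(M)}$ whose entries have degree $n\cdot C^{O(1)}$. This takes $\tilde O(n)\cdot C^{O(M)}$ field operations.
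\end{proof}

\section{List recovery algorithm}\label{sec:algorithm}

Theorem~\ref{thm:H} leaves us with an ordinary bivariate equation, and a known subroutine finishes the job.

\subsection{Fast algorithms for finding roots}

\begin{theorem}[\cite{Ale05}; see also \cite{NRS17}]\label{thm:roots}
Let $\F$ be a finite field, and let $H\in\F[X,Y_0]$ be a nonzero polynomial of degree at most $d$ in $X$ and at most $L$ in $Y_0$. There is a Las Vegas algorithm that finds all $f\in\F[X]$ of degree less than $k$ with $H(X,f(X))\equiv0$, using $\tilde O(d+k)\cdot\poly(L,\log|\F|)$ field operations in expectation.
\end{theorem}

This subroutine uses randomness only to find roots of univariate polynomials over $\F$. The rest of our algorithm is deterministic.

\subsection{Algorithm and proof of the main theorem}

We restate the theorem for convenience.

\mainthm*

\begin{proof}
Take the parameters from \eqref{eq:params}. Let $p_0=M+s$ and $\Lambda=C^{\kappa M}$ for a sufficiently large absolute constant $\kappa$. Since $M=(s\ell)^{O(s)}$ and $\log C=O(M\log(2/\epsilon))$, both constants have the stated size. Moreover, $\Lambda\ge\max(L,B)$.

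A polynomial of degree less than $k$ that agrees on a $1-1/\Lambda$ fraction of the points agrees on at least $(1-1/B)n$ points. It is therefore a root of the polynomial $H$ of Theorem~\ref{thm:H}. As a nonzero polynomial in $Y_0$ over the field $K$, $H$ has at most $L\le\Lambda$ roots. This proves the bound on the list size.

For finite $\F$, the algorithm is as follows.

\smallskip
\noindent\textbf{Input:} the set $S$, the lists $(E_\alpha)_{\alpha\in S}$ and the degree bound $k$.

\noindent\textbf{Task:} find all $f$ of degree less than $k$ that agree on at least $(1-1/\Lambda)n$ points.
\begin{enumerate}
\item Compute $H$ by Theorem~\ref{thm:H}.
\item Find the roots of $H$ of degree less than $k$ by Theorem~\ref{thm:roots}.
\item Encode each root, and output those that have enough agreement.
\end{enumerate}

Correctness follows from the discussion above. The first step takes $\tilde O(n)\cdot C^{O(M)}$ field operations. The second takes $\tilde O(n)\cdot\poly(C,\log|\F|)$ in expectation, because $H$ has degree at most $L(kL+n)$ in $X$ and $k\le sn$. The third computes at most $L$ encodings, each with $\tilde O(sn)$ operations. The total expected time is at most $\Lambda\cdot n\cdot\poly(\log n,\log|\F|)$.
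\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erasures}]
We may assume that $R+\epsilon\le1$. Let $S'$ be the set of coordinates that are not erased, and let $n'=|S'|\ge(R+\epsilon)n$. Then
\[
k=Rsn\le\frac{R}{R+\epsilon}\,sn'\le(1-\epsilon)sn'\le(s-2)n' .
\]
So Theorem~\ref{thm:main} applies to the evaluation set $S'$, with its parameter $\epsilon$ set to $1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds use the power residue polynomials $(X-a)^{(p-1)/\ell}$, which take few values on $\F_p$. For Reed--Solomon codes this kind of example is standard, and related constructions appear in \cite{GR06,AGG26}. To control the derivatives as well, we compose with a polynomial that is flat at those values.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p>s\ell$ be a large prime with $p\equiv1\pmod\ell$. Let $F\in\F_p[Y]$ be the polynomial of degree $(s-1)\ell+1$ with $F(0)=0$ and $F'(Y)=(Y^\ell-1)^{s-1}$. For every $\ell$-th root of unity $\zeta\in\F_p$, the derivative $F'$ is divisible by $(Y-\zeta)^{s-1}$. Since $\deg F<p$, it follows that $F(Y)-F(\zeta)$ is divisible by $(Y-\zeta)^s$. For $a\in\F_p$, define
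\[
f_a(X)=F\big((X-a)^{(p-1)/\ell}\big).
\]
This polynomial has degree $(s-1+1/\ell)(p-1)$.

If $\alpha\ne a$, then $\zeta=(\alpha-a)^{(p-1)/\ell}$ is an $\ell$-th root of unity, and $X-\alpha$ divides $(X-a)^{(p-1)/\ell}-\zeta$. Hence $f_a\equiv F(\zeta)\bmod(X-\alpha)^s$. In other words, $\enc_s(f_a)|_\alpha$ lies in the set
\[
E=\big\{(F(\zeta),0,\dots,0):\zeta^\ell=1\big\},
\]
which has at most $\ell$ elements.

The $f_a$ are distinct. Otherwise $f_0$ would be invariant under a nonzero translation, and hence under all translations by $\F_p$. It would then be a polynomial in $X^p-X$. But its degree is the product of $(s-1)\ell+1$ and $(p-1)/\ell$, and neither factor is divisible by $p$.

Choose $A\subseteq\F_p$ of size $\lceil\epsilon p/4s\rceil$. Let $S=\F_p\setminus A$, and let $E_\alpha=E$ for all $\alpha\in S$. The polynomials $f_a$ with $a\in A$ agree with these lists at every point of $S$, and there are at least $\epsilon n/4s$ of them. For large $p$ we have $n\ge(1-\epsilon/2s)\,p\ge p/2$. Since $s-1+1/\ell+\epsilon\le s+\frac12<2s$,
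\[
(s-1+1/\ell+\epsilon)\,n\ \ge\ (s-1+1/\ell+\epsilon)(1-\epsilon/2s)\,p\ >\ (s-1+1/\ell)\,p\ >\ \deg f_a .\qedhere
\]
\end{proof}

We end with Folded Reed--Solomon codes. Let $\omega$ be a generator of $\F_p^*$, and let $s$ divide $p-1$. The $s$-folded code of length $(p-1)/s$ has the symbols $\big(f(\omega^{si}),f(\omega^{si+1}),\dots,f(\omega^{si+s-1})\big)$ for $i\in[(p-1)/s]$.

\begin{proposition}\label{prop:frs}
Let $s\ge1$ and $m\ge2$, and let $p\equiv1\pmod{sm}$ be prime. The $s$-folded Reed--Solomon code over $\F_p$ of length $(p-1)/s$ and rate $1/m+1/(p-1)$ has $p$ codewords whose symbols all lie in one set of size $(m+1)^s$.
\end{proposition}

\begin{proof}
The $p$ polynomials $(X-a)^{(p-1)/m}$ with $a\in\F_p$ are distinct messages of this code. Each value that they take on $\F_p$ is either zero or an $m$-th root of unity.
\end{proof}

Thus, for FRS codes of any fixed positive rate, a list size independent of the block length requires the folding parameter to be $\Omega(\log\ell)$, even with no errors. By Theorem~\ref{thm:main}, multiplicity codes are subject to no such requirement.

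\end{document}
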